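# Exact stability and ground-state boundaries of binary Bose-Einstein condensates with Rashba spin-orbit and Rabi couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine two phase boundaries of a homogeneous two-dimensional binary condensate with Rashba coupling $k_L$, Rabi coupling $\Omega$, and intra- and inter-species interactions $\alpha$ and $\beta$. First, we obtain a necessary and sufficient condition for the dynamical stability of every lower-band plane wave. It covers all directions of the perturbation and all interactions with $\alpha+\beta>0$. Second, we go beyond linear theory and compare the plane wave with arbitrary wave functions. For $\alpha<\beta\le3\alpha$ we prove that it is the bulk ground state of the Gross-Pitaevskii energy if and only if $\Omega\ge\Omega_c$. Here $\Omega_c=(\beta-\alpha)/4+(\beta-\alpha)^2/(64k_L^2)$ for $\beta-\alpha\le8k_L^2$, and $\Omega_c=(\beta-\alpha)/2-k_L^2$ otherwise. No first-order transition precedes the closing of the roton or spin gap. The proof holds under a weaker condition on the interactions, which is optimal for $\beta-\alpha\ge8k_L^2$.

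## I. Introduction

Synthetic spin-orbit (SO) coupling lets one reshape the dispersion of a Bose-Einstein condensate (BEC) in one [1] and two [2] dimensions. Weak interactions can then select very different ground states. With Rashba coupling alone, Wang *et al.* found a plane wave for miscible interactions and stripes for immiscible ones [3]. With Rabi coupling alone, an immiscible mixture becomes unpolarized above a critical coupling [4]. Jin *et al.* studied both couplings in a trap [5]. Dong *et al.* obtained a mean-field phase diagram in an in-plane field, which is equivalent to the Rabi term, and found that the plane wave takes over as the field grows [6].

The stability of these states is usually read from the Bogoliubov-de Gennes (BdG) spectrum. For Raman coupling it displays rotons [7] and unstable supercurrents [8]. For a miscible Rashba condensate, Zhu *et al.* found numerically that plane waves are dynamically unstable inside the ring of band minima and stable outside it [9]. Roton instabilities [10] and unstable zero-momentum states [11] have also been examined. Ravisankar *et al.* included the Rabi term and computed a stability diagram of the zero-momentum state in the $k_L$–$\Omega$ plane [12]. That diagram is for $\alpha=\beta=1$ and uses perturbations with $k_x=0$. A recent spin-1 study also locates its boundary along a momentum axis [13].

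Two questions remain. A spectrum sampled at chosen parameters or along an axis cannot exclude other instabilities. Moreover, even a positive spectrum does not show that a state is the ground state, because a first-order transition may come first, as it does for Raman coupling [14]. We answer the first question with Eq. (11). We answer the second with Eqs. (14), (15) and (23), for a range of interactions that includes all $\alpha<\beta\le3\alpha$.

The line $\Omega_c$ itself follows from an elementary calculation at $k_y=0$. It may coincide with a boundary in Ref. [6], and we claim no priority for the formula. What is new, to our knowledge, is the proof that above this line no wave function has lower energy than the plane wave.

We use the standard facts that a nonnegative quadratic energy excludes growing modes [15] and that a coercive one gives nonlinear stability [16]. We also add total derivatives to the energy and complete squares. This Bogomol'nyi, or calibration, method is familiar from chiral magnets [17–19].

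Section II sets out the model, and Sec. III reduces all lower-band plane waves to one problem. Section IV treats the excitation spectrum and Sec. V the ground state. Section VI gives the conclusions. The algebraic estimates are proved in the appendices.

## II. Mean-field model of coupled BECs

We use the dimensionless model of Ref. [12] without a trap. The spinor $\psi=(\psi_\uparrow,\psi_\downarrow)^T$ lives in a periodic rectangle $\Lambda$ and has unit mean density. Define

$$
n=\psi^\dagger\psi,\qquad \mathbf S=\psi^\dagger\boldsymbol\sigma\psi=n\,\mathbf m,\qquad g=\frac{\alpha+\beta}{2},\qquad s=\frac{\beta-\alpha}{2},
$$

where $|\mathbf m|=1$. With $\mathbf p=-i(\partial_x,\partial_y,0)$, the energy is

$$
E=\int_\Lambda\Big[\tfrac12|\nabla\psi|^2+k_L\,\mathrm{Re}(\psi^\dagger\boldsymbol\sigma\cdot\mathbf p\,\psi)-\Omega S_x+\tfrac g2n^2-\tfrac s2S_z^2\Big].\tag{1}
$$

It generates the coupled Gross-Pitaevskii equations

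$$
i\partial_t\psi=\big[\tfrac12p^2+k_L\boldsymbol\sigma\cdot\mathbf p-\Omega\sigma_x+gn-sS_z\sigma_z\big]\psi.\tag{2}
$$

Throughout, $k_L>0$, $\Omega\ge0$ and $g>0$. The mixture is immiscible when $s>0$.

## III. Single-particle spectrum and plane waves

At momentum $\mathbf q$, the two single-particle energies are

$$
\tfrac12q^2\pm W,\qquad W=|\Omega\hat{\mathbf x}-k_L\mathbf q|.\tag{3}
$$

The lower-band spinor points along $\Omega\hat{\mathbf x}-k_L\mathbf q$. It has $S_z=0$, so the corresponding plane wave also solves Eq. (2).

Substituting $\psi=e^{i\mathbf q\cdot\mathbf r}\phi$ replaces $\Omega\hat{\mathbf x}$ by $\Omega\hat{\mathbf x}-k_L\mathbf q$. It also adds a constant and the term $\mathbf q\cdot\mathbf p$, which only gives a real Doppler shift. A joint rotation of space and spin about $\hat{\mathbf z}$ then aligns the field with $\hat{\mathbf x}$.

Write $\chi_\pm=(1,\pm1)^T/\sqrt2$. Every lower-band plane wave is thus dynamically equivalent to the uniform state $\chi_+$ with Rabi coupling $W$. Two cases matter most:

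- The zero-momentum state of Ref. [12] has $W=\Omega$.
- The band minimum $\psi_{\rm PW}=e^{-ik_Lx}\chi_+$ has $W=\Omega+k_L^2$.

## IV. Analysis of the excitation spectrum

### A. Analytical description of the spectrum

We set $\psi=e^{-i\mu t}[(1+a)\chi_++b\chi_-]$, with $\mu=g-W$, $a=a_1+ia_2$ and $b=b_1+ib_2$. To first order,

$$
\begin{aligned}
i\partial_ta&=-\tfrac12\nabla^2a-ik_L\partial_xa+k_L\partial_yb+2ga_1,\\
i\partial_tb&=-\tfrac12\nabla^2b+ik_L\partial_xb-k_L\partial_ya+2Wb-2sb_1.
\end{aligned}\tag{4}
$$

Let $\epsilon=k^2/2$, $X=k_Lk_x$, $Y=k_Lk_y$ and $\Delta=W-s$. A mode $(a_1,b_1,a_2,b_2)=(u_1,-iu_2,-iu_3,-u_4)e^{i(\mathbf k\cdot\mathbf r-\omega t)}$ satisfies $M(\omega)u=0$, where

$$
M(\omega)=\begin{pmatrix}
\epsilon+2g&Y&X-\omega&0\\
Y&\epsilon+2\Delta&0&-X-\omega\\
X-\omega&0&\epsilon&Y\\
0&-X-\omega&Y&\epsilon+2W
\end{pmatrix}.\tag{5}
$$

We call the state dynamically stable if all roots of $\det M(\omega)$ are real for every $\mathbf k\in\mathbb R^2$.

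For $k_y\ne0$, Eq. (5) is not equivalent to the matrix printed in the arXiv version of Ref. [12]. The sign of $ik_y$ in its elements $L_{24}$ and $L_{42}$ must be reversed, because these elements come from the complex-conjugate equation. The coefficient of $k_y^2$ in $\det M(0)$ is then $(\alpha+\beta)(\alpha-\beta+2\Omega)(\Omega-k_L^2)$. It agrees with the coefficient $S$ of Ref. [12] only at $\alpha=\beta$, the case plotted there.

### B. Unstable modes

For $k_y=0$ the frequencies are

$$
\omega=X\pm\sqrt{\epsilon(\epsilon+2g)},\qquad \omega=-X\pm\sqrt{(\epsilon+2W)(\epsilon+2\Delta)}.\tag{6}
$$

Stability therefore requires $\Delta\ge0$, which we now assume.

For $k_x=0$, the determinant is a monic quadratic in $\omega^2$. Its constant term is

$$
\epsilon\,(\epsilon+2W-2k_L^2)\Big\{\big(\epsilon-2\sqrt{g\Delta}\big)^2+2\epsilon\big[(\sqrt g+\sqrt\Delta)^2-k_L^2\big]\Big\}.\tag{7}
$$

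Whenever this is negative, one root $\omega^2$ is negative. This happens in three cases.

1. If $W<k_L^2$ and $\Delta>0$, expression (7) is negative at small $\epsilon$.
2. If $W<k_L^2$ and $\Delta=0$, it equals $\epsilon^2(\epsilon+2W-2k_L^2)(\epsilon+2g-2k_L^2)$. This changes sign at a positive $\epsilon$ unless $g=W$.
3. If $W\ge k_L^2$ and $k_L>\sqrt g+\sqrt\Delta$, it is negative for some positive $\epsilon$ near $2\sqrt{g\Delta}$.

The exception in case 2 is $W=g=s$, that is, $\alpha=0$ and $W=\beta/2$. There Eq. (5) gives the four real frequencies $\pm k_Lk\pm\sqrt{\epsilon(\epsilon+2g)}$.

### C. Stability in the whole momentum plane

To exclude all other instabilities, we use the conserved functional $E-\mu N-vP_x$. Here $N$ is the particle number, $P_x$ is the canonical momentum, and $v$ is a velocity to be chosen. Its quadratic part is

$$
\begin{aligned}
Q_v=\int_\Lambda\Big[&\tfrac12|\nabla a|^2+\tfrac12|\nabla b|^2+2(k_L-v)a_1\partial_xa_2-2(k_L+v)b_1\partial_xb_2\\
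&+2k_L(a_1\partial_yb_1+a_2\partial_yb_2)+2ga_1^2+2\Delta b_1^2+2Wb_2^2\Big].
\end{aligned}\tag{8}
$$

In momentum space this form has the matrix $M(vk_x)$. It can be rewritten as

$$
\begin{aligned}
Q_v={}&\frac12\int_\Lambda\Big\{[\partial_xa_2+\partial_yb_1+2(k_L-v)a_1]^2+[\partial_ya_2-\partial_xb_1-2k_Lb_2]^2\\
&\qquad\quad+[\partial_xb_2+\partial_ya_1-2vb_1]^2+[\partial_xa_1-\partial_yb_2]^2\Big\}\\
&+2\int_\Lambda\Big\{[g-(k_L-v)^2]a_1^2+(\Delta-v^2)b_1^2+(W-k_L^2)b_2^2\Big\}.
\end{aligned}\tag{9}
$$

To check this, expand the squares. The mixed gradient terms form two Jacobians, which integrate to zero. The terms with one derivative reproduce those of Eq. (8) after integration by parts.

Hence $M(vk_x)\ge0$ for every $\mathbf k$, provided that

$$
W\ge k_L^2,\qquad v^2\le\Delta,\qquad (k_L-v)^2\le g.\tag{10}
$$

The last two conditions can be met exactly when $\Delta\ge0$ and $k_L\le\sqrt g+\sqrt\Delta$.

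Now write the BdG equation as $M(vk_x)u=(\omega-vk_x)Ju$, where $J=-\partial_\omega M$ is real, symmetric and invertible. Suppose that $\omega$ is not real. Multiplication by $u^\dagger$ gives $u^\dagger Ju=u^\dagger M(vk_x)u=0$. Since $M(vk_x)\ge0$, it follows that $M(vk_x)u=0$, and hence $u=0$. All frequencies are therefore real.

### D. Stability phase diagram

Sections IV B and IV C cover complementary parameter sets. Apart from the stable exceptional case $\alpha=0$, $W=\beta/2$, **a lower-band plane wave is dynamically stable if and only if**

$$
\boxed{\;|\Omega\hat{\mathbf x}-k_L\mathbf q|\ \ge\ \max\Big\{k_L^2,\ \ s+\big(k_L-\sqrt g\big)_+^2\Big\}\;}\tag{11}
$$

where $(\cdot)_+$ denotes the positive part.

For $\alpha\ge0$ we have $s\le g$, and the right side reduces to $\max\{k_L^2,s\}$. At $\mathbf q=0$ and $\alpha=\beta$, the boundary studied in Ref. [12] is exactly $\Omega=k_L^2$, and oblique modes do not move it. At $\Omega=0$ and $\alpha>\beta$, Eq. (11) proves the numerical finding of Ref. [9].

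The zero-momentum state is energetically stable in the laboratory frame, meaning $Q_0\ge0$ in every box, exactly when $\Omega\ge\max\{k_L^2,s\}$ and $g\ge k_L^2$. Sufficiency is Eq. (10) with $v=0$. Necessity follows from the principal minors $\epsilon+2\Delta$, $\epsilon(\epsilon+2g)-X^2$ and $\epsilon(\epsilon+2W)-Y^2$ at small $k$.

Strict inequality in Eq. (11) also gives nonlinear stability in any fixed box. Choose $v$ so that all of Eq. (10) is strict. Then $Q_v$ vanishes only for a constant phase change $a_2$. Let $d(t)$ be the $H^1$ distance of a smooth solution from the states $e^{i\theta}\chi_+$. The minimizing phase gives $\int a_2=0$. The momenta are discrete and $M(vk_x)\sim k^2/2$ at large $k$, so $Q_v\ge cd^2$ for some $c>0$. The remaining terms of the conserved functional are $O(d^3)$ by the Sobolev inequality. Continuity in time then gives $d(t)\le Cd(0)$ for small $d(0)$, with $C$ independent of $t$.

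## V. Ground state beyond the linear analysis

We now compare $\psi_{\rm PW}$ with arbitrary finite-energy spinors of unit mean density. The side $L_x$ of the box satisfies $k_LL_x\in2\pi\mathbb Z$, so that $\psi_{\rm PW}$ is periodic. Equation (1) gives $2(E-E_{\rm PW})=\int_\Lambda\mathcal E$, where

$$
\mathcal E=|\nabla\psi|^2+2k_L\mathrm{Re}(\psi^\dagger\boldsymbol\sigma\cdot\mathbf p\,\psi)+k_L^2n+2\Omega(n-S_x)+g(n-1)^2-sS_z^2.\tag{12}
$$

The first three terms integrate to $\int|(\boldsymbol\sigma\cdot\mathbf p+k_L)\psi|^2$. For $s\le0$, the plane wave is therefore a ground state. From now on we take $s>0$.

### A. Softening of the roton

The quadratic energy about $\psi_{\rm PW}$ is $Q_v$ with $W=\Omega+k_L^2$ and $v=k_L$. If $\Delta<0$, a uniform $b_1$ lowers the energy. If $\Delta\ge0$, the $(u_2,u_4)$ minor at $k_y=0$ is

$$
\big(\epsilon-2\sqrt{W\Delta}\big)^2+k_x^2\big[(\sqrt W+\sqrt\Delta)^2-4k_L^2\big].\tag{13}
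$$

This is negative on an interval of $k_x$ when $\sqrt W+\sqrt\Delta<2k_L$. In every sufficiently large box, the plane wave thus fails to minimize the energy if $\Omega<\Omega_c$, where

$$
\boxed{\;\Omega_c=\begin{cases}\dfrac s2+\dfrac{s^2}{16k_L^2},&0<s\le4k_L^2,\\[2mm] s-k_L^2,&s\ge4k_L^2.\end{cases}\;}\tag{14}
$$

On the first branch the soft mode is a roton with $k_x^2=4k_L^2-s^2/(4k_L^2)$. On the second it is the uniform spin mode.

### B. Lower bound on the energy

We prove the converse under the condition

$$
g\,\Omega_c\ge s^2.\tag{15}
$$

Since $\Omega_c\ge s/2$, this holds for every $k_L$ when $g\ge2s$, that is, when $\beta\le3\alpha$.

The density $\mathcal E$ is nondecreasing in $\Omega$ and $g$. It therefore suffices to treat $\Omega=\Omega_c$ and $g=s^2/\Omega_c$. We rescale lengths and energies so that $k_L=1$, and define

$$
\gamma=\min\{s/4,1\},\quad r=s-4\gamma,\quad \tau=\frac1{1+\gamma},\quad \nu=\frac{\gamma}{2+\gamma},\quad \lambda=\frac{\Omega}{s}.
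$$

Then

$$
\begin{gathered}
\Omega=2\gamma+\gamma^2+r=g\lambda^2,\qquad s=4\gamma+r=g\lambda,\\
\tfrac12\le\lambda\le1,\qquad g\ge16\nu,\qquad g\lambda(1-\lambda)\ge3\nu.
\end{gathered}\tag{16}
$$

Indeed, for $s\le4$ we have $g=16\nu$ and $\lambda=(2+\gamma)/4\in[1/2,3/4]$. For $s\ge4$ we have $\nu=1/3$, $\lambda=1-1/s$, $g=s^2/(s-1)\ge16/3$ and $g\lambda(1-\lambda)=1$.

The main step is the choice of two functions of the spin density $\mathbf S$, with $n=|\mathbf S|$:

$$
\begin{array}{lll}
\Phi=S_yS_z,&F=S_z(S_x+n-3)-\tfrac\lambda3S_z^3,&n<1,\\[1mm]
\Phi=n\,m_ym_z,\quad&F=m_z(n\,m_x-2)-\tfrac\lambda3m_z^3,\quad&n\ge1.
\end{array}\tag{17}
$$

Both are continuous at $n=1$ and globally Lipschitz. Let $\boldsymbol\Phi=(\Phi_1,\Phi_2,\Phi_3)$ and $\mathbf F=(F_1,F_2,F_3)$ be their gradients with respect to $\mathbf S$. At $n=1$ the one-sided gradients differ by a radial vector, and $\nabla n=0$ almost everywhere on that set. We may therefore use the chain rule there with the $n\ge1$ expressions.

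Consider the modified density

$$
\widetilde{\mathcal E}=\mathcal E+2\tau\,\mathrm{Re}\big[(\partial_x\psi)^\dagger i\sigma_z\partial_y\psi\big]-\gamma\,\partial_x\Phi+\tau\gamma\,\partial_yF.\tag{18}
$$

The first added term equals $\tau\,\partial_x\mathrm{Re}(\psi^\dagger i\sigma_z\partial_y\psi)-\tau\,\partial_y\mathrm{Re}(\psi^\dagger i\sigma_z\partial_x\psi)$. All added terms are total derivatives, so $\int\widetilde{\mathcal E}=\int\mathcal E$. No phase variable is introduced, so vortices and zeros of $\psi$ are allowed.

Define the spinors

$$
\zeta_1=(i\sigma_x-\gamma\,\boldsymbol\Phi\cdot\boldsymbol\sigma)\psi,\qquad
\zeta_2=(i\sigma_y+\tau\gamma\,\mathbf F\cdot\boldsymbol\sigma)\psi+i\tau\sigma_z\zeta_1.\tag{19}
$$

Completing squares in $\partial_x\psi$ and then in $\partial_y\psi$ gives

$$
\widetilde{\mathcal E}=\big|\partial_x\psi+i\tau\sigma_z\partial_y\psi+\zeta_1\big|^2+(1-\tau^2)\Big|\partial_y\psi+\frac{\zeta_2}{1-\tau^2}\Big|^2+R,\tag{20}
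$$

with

$$
R=n-|\zeta_1|^2-\frac{|\zeta_2|^2}{1-\tau^2}+2\Omega(n-S_x)+g(n-1)^2-sS_z^2.\tag{21}
$$

The remainder $R$ contains no spatial derivatives. Put $\xi=1-1/n$ and $\delta_0=1-\sqrt{1-m_z^2}$. Appendices A–C prove the pointwise bound

$$
R\ge R_0\equiv\begin{cases}12\nu(1-n)^2+\tfrac12\nu S_z^4,&n<1,\\[1mm]
\tfrac3{40}\nu n^2\big[16(\xi-\lambda\delta_0)^2+3\xi\delta_0^2\big],&n\ge1.\end{cases}\tag{22}
$$

The function $R_0$ is nonnegative and vanishes only at $n=1$, $S_z=0$. Thus $E\ge E_{\rm PW}$ whenever $\Omega\ge\Omega_c$.

If $E=E_{\rm PW}$, then $S_z=0$ almost everywhere. Equation (12) then forces $S_x=n=1$ and $(\boldsymbol\sigma\cdot\mathbf p+k_L)\psi=0$. So $\psi=f\chi_+$ with $(p_x+k_L)f=p_yf=0$, which is $\psi_{\rm PW}$ up to a constant phase.

### C. Ground-state phase diagram

We now combine Secs. V A and V B and return to the original units. **Let $s>0$ and assume Eq. (15), which holds in particular for $\alpha<\beta\le3\alpha$. Then**

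$$
\boxed{\;\psi_{\rm PW}\text{ minimizes }E\text{ in every commensurate box}\iff\Omega\ge\Omega_c.\;}\tag{23}
$$

**For $\Omega\ge\Omega_c$, including the boundary, it is the only minimizer up to a constant phase.**

The proof has three further consequences.

*The density and polarization change continuously at the transition.* For $\Omega<\Omega_c$, any state with $E\le E_{\rm PW}$ obeys

$$
k_L^2\langle R_0\rangle\le2(\Omega_c-\Omega)\langle n-S_x\rangle\le4(\Omega_c-\Omega),
$$

where the brackets denote spatial averages. Outside any neighborhood of $n=1$, $S_z=0$, the function $R_0$ is bounded away from zero. The fraction of the area on which $|n-1|+|S_z|$ exceeds a fixed positive number is therefore $O(\Omega_c-\Omega)$, uniformly in the size of the box.

*For $s<4k_L^2$, the state just below the boundary is not a plane wave.* A plane wave of any momentum and spin direction has $\mathcal E\ge(\Omega+k_L^2-s)m_z^2$. None has energy below $E_{\rm PW}$ in the nonempty window $(s-k_L^2)_+\le\Omega<\Omega_c$, although other states do in a large box.

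*The boundary is the same for weaker transverse coupling.* Replace $k_Lp_y\sigma_y$ by $\kappa p_y\sigma_y$, with $|\kappa|\le k_L$. The energy is affine in $\kappa$, and the reflection $y\to-y$ exchanges $\kappa=\pm k_L$, so the lower bound persists. The trial states of Sec. V A do not depend on $y$. Equation (23) therefore holds for these Rashba–Dresselhaus couplings as well.

### D. Role of the condition on the interactions

For $s\ge4k_L^2$, condition (15) cannot be weakened. Take $\Omega=\Omega_c=s-k_L^2$. A plane wave with density $n$, spin components $m_y=0$ and $m_x=1-\delta$, and momentum $-k_Lm_x\hat{\mathbf x}$ has

$$
\mathcal E=g(n-1)^2-sn(n-1)\delta(2-\delta)+\Omega_cn\delta^2.
$$

Choosing $n=1+\Omega_c\delta/s$ gives

$$
\mathcal E=\Omega_c\Big(\frac{g\Omega_c}{s^2}-1\Big)\delta^2+O(\delta^3).\tag{24}
$$

If Eq. (15) fails, this is negative for some small $\delta>0$.

Fill a slab occupying a small fraction $f$ of the box with this state. Fill the rest with $\psi_{\rm PW}$, rescaled to density $1-O(f)$ to preserve the particle number. Per unit area, the gain is of order $f$, the density change costs $O(f^2)$, and the two interfaces cost $O(1/L_x)$. In a long box this state has lower energy than $\psi_{\rm PW}$, both at $\Omega_c$ and slightly above it.

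Hence, for $\beta-\alpha\ge8k_L^2$, the equivalence (23) holds if and only if

$$
\alpha(\beta-\alpha)\ge k_L^2(\alpha+\beta).\tag{25}
$$

## VI. Summary and conclusions

We have given the dynamical stability boundary, Eq. (11), of every lower-band plane wave of a Rashba- and Rabi-coupled binary BEC. It extends the diagram of Ref. [12] to all perturbation directions, all condensate momenta and all interactions with $\alpha+\beta>0$. Where the inequality is strict, the plane wave is also nonlinearly stable in a periodic box.

We have also located the ground-state boundary without assuming a form for the competing state. Under condition (15), and in particular for $\alpha<\beta\le3\alpha$, no stripe, vortex lattice or phase-separated state overtakes the plane wave before its roton or spin gap closes.

These results concern homogeneous mean-field theory. We have not determined the full structure of the ground state below $\Omega_c$. For $\beta-\alpha<8k_L^2$, condition (15) is sufficient, but we do not claim that it is optimal.

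## Appendix A: Calculation of the remainder

No spatial coordinates occur in the appendices, so we write $\mathbf m=(x,y,z)$ and $\delta=1-x$. Then $2\delta=\delta^2+y^2+z^2$. At $n=0$ we have $R=g\ge R_0$, so we assume $n>0$.

For real $\mathbf a$, $\mathbf b$ and $c$, the Pauli algebra gives

$$
\big|[\mathbf a\cdot\boldsymbol\sigma+i(c+\mathbf b\cdot\boldsymbol\sigma)]\psi\big|^2=n\big[|\mathbf a+\mathbf m\times\mathbf b|^2+(c+\mathbf b\cdot\mathbf m)^2\big].
$$

Since $1-\tau=\tau\gamma$, Eq. (19) becomes

$$
\zeta_2=\tau\gamma\big[(F_1-\Phi_2)\sigma_x+(F_2+\Phi_1)\sigma_y+F_3\sigma_z+i(\sigma_y-\Phi_3)\big]\psi.
$$

It follows that

$$
|\zeta_1|^2=n\big[1+\gamma^2|\boldsymbol\Phi|^2-2\gamma(z\Phi_2-y\Phi_3)\big],\qquad \frac{|\zeta_2|^2}{1-\tau^2}=\nu n\,\mathcal C,
$$

where

$$
\mathcal C=(F_1-\Phi_2-z)^2+(F_2+\Phi_1)^2+(F_3+x)^2+(y-\Phi_3)^2.\tag{A1}
$$

Therefore

$$
R=n\big[2\gamma(z\Phi_2-y\Phi_3)-\gamma^2|\boldsymbol\Phi|^2+\Omega(\delta^2+y^2+z^2)-\nu\mathcal C\big]+g(n-1)^2-sn^2z^2.\tag{A2}
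$$

## Appendix B: The remainder for $n<1$

Put $e=1-n$ and $K=(1+n)\delta+2e$. Equation (17) gives

$$
\boldsymbol\Phi=(0,nz,ny),\qquad \mathbf F=(nz,\ 0,\ nx+n-3-\lambda n^2z^2)+nz\,\mathbf m.
$$

The four quantities squared in Eq. (A1) are

$$
z(nx-1),\qquad nyz,\qquad -K+n(1-\lambda n)z^2,\qquad ey.
$$

Hence

$$
\mathcal C=K^2+e^2(y^2+z^2)+2nz^2[\delta-(1-\lambda n)K]-\lambda n^3(2-\lambda n)z^4.
$$

Because $K\ge(1+n)\delta$, the square bracket is at most $n\delta[\lambda(1+n)-1]\le(2\lambda-1)\delta$. Using $z^2\le2\delta$, we find

$$
\mathcal C\le K^2+e^2(y^2+z^2)+4(2\lambda-1)\delta^2-\tfrac12n^3z^4.\tag{B1}
$$

Equation (A2) now reads

$$
R=ge^2+n\big[\Omega\delta^2+c_yy^2+c_zz^2-\nu\mathcal C\big],
$$

with

$$
c_y=2\gamma e+\gamma^2(1-n^2)+r,\qquad c_z=2\gamma e+\gamma^2(1-n^2)+re.
$$

Both coefficients are at least $4\nu e$. Equation (16) also gives $\Omega\ge16\nu\lambda^2\ge8\nu\lambda$. Inserting Eq. (B1), we obtain

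$$
R\ge ge^2+\nu n\big[4\delta^2+(4e-e^2)(y^2+z^2)-K^2\big]+\tfrac12\nu S_z^4.
$$

With $y^2+z^2=2\delta-\delta^2$ and $K=(2-e)\delta+2e$, the bracket equals $2\delta e^2-4e^2$. Thus $R\ge(g-4\nu)e^2+\nu S_z^4/2$. Since $g\ge16\nu$, this proves Eq. (22) for $n<1$.

## Appendix C: The remainder for $n\ge1$

Put $h=(2+\lambda z^2)/n$ and $w=h-2x$. In this range,

$$
\boldsymbol\Phi=(0,z,y)-yz\,\mathbf m,\qquad \mathbf F=(z,0,x)-xz\,\mathbf m-h(\hat{\mathbf z}-z\,\mathbf m).
$$

It follows that $z\Phi_2-y\Phi_3=z^2-y^2$ and $|\boldsymbol\Phi|^2=y^2+z^2-3y^2z^2$. The four quantities squared in Eq. (A1) are

$$
z(wx-z^2),\qquad wyz,\qquad xz^2-w(1-z^2),\qquad yz^2.
$$

Their squares add up to

$$
\mathcal C=(wx-z^2)^2+w^2y^2=w^2-whz^2+z^4.\tag{C1}
$$

We insert these expressions in Eq. (A2), use Eq. (16), and discard the nonnegative term $ny^2(r+3\gamma^2z^2)$. This gives

$$
R\ge g(n-1)^2-sn(n-1)z^2+n(\Omega\delta^2-\nu\mathcal C).\tag{C2}
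$$

**Reduction to $y=0$.** Fix $n$ and $z$, so that $\delta\ge\delta_0$. Since $w=h-2+2\delta$,

$$
\partial_\delta(\Omega\delta^2-\nu\mathcal C)=2(\Omega-4\nu)\delta+2\nu\big[4-h(2-z^2)\big].
$$

This is nonnegative, because $\Omega\ge4\nu$ and $h\le2+z^2$. The right side of Eq. (C2) is therefore smallest at $\delta=\delta_0$.

We may thus take $y=0$, $0\le x\le1$ and $z^2=\delta(2-\delta)$. Set $\eta=\xi-\lambda\delta$ and $L=1+x^2-hx$, so that $\mathcal C=L^2$. Equations (C2) and (16) give

$$
\frac R{n^2}\ge g\big[\eta^2+\lambda(1-\lambda)\xi\delta^2\big]-\nu(1-\xi)L^2\ge\nu\big[16\eta^2+3\xi\delta^2-(1-\xi)L^2\big].\tag{C3}
$$

**Estimate of $L$.** Substituting $h=(1-\xi)(2+\lambda z^2)$ and $\xi=\eta+\lambda\delta$, we find

$$
L=A\eta+\lambda B\delta^2,\qquad A=x(2+\lambda z^2),\qquad B=\frac1\lambda+x+\lambda x(1+x).
$$

Here $0\le A\le x(3-x^2)\le2$.

The function $B$ is convex in $\lambda$. At $\lambda=1/2$ it is at most $2+2x=4-2\delta$, and at $\lambda=1$ it is at most $1+3x=4-3\delta$. Hence $B\le4-(1+2\lambda)\delta$. With $\xi_0=\min\{\xi,\lambda\delta\}$, this implies

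$$
0\le B\delta\le2,\qquad B\le4-3\xi_0.\tag{C4}
$$

If $\eta\ge0$, then $L=A\eta+B\xi_0\delta$. If $\eta<0$, then $L=(A-B\delta)\eta+B\xi_0\delta$. In both cases,

$$
|L|\le2|\eta|+B\xi_0\delta.\tag{C5}
$$

Next we use

$$
(2+3\xi_0)^2-40\xi_0(1-\xi_0)=(2-7\xi_0)^2\ge0,\qquad (4-3\xi_0)(2+3\xi_0)\le9.
$$

Together with Eq. (C4) and $\xi_0\le\xi$, these give

$$
(1-\xi)B^2\xi_0^2\le\xi\,(4-3\xi_0)^2\xi_0(1-\xi_0)\le\tfrac{81}{40}\,\xi.
$$

Equation (C5) and the Cauchy–Schwarz inequality now yield

$$
(1-\xi)L^2\le\Big(2|\eta|+\sqrt{\tfrac{81}{40}\xi}\;\delta\Big)^2\le\Big(\frac14+\frac{27}{40}\Big)\big(16\eta^2+3\xi\delta^2\big).
$$

The prefactor is $37/40$. Substitution in Eq. (C3) proves Eq. (22) for $n\ge1$.
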